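# A short proof of quantum ergodicity in shrinking balls on Bianchi manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $K$ be an imaginary quadratic field of class number one, with ring of integers $\mathcal O$, discriminant $d_K$ and $w$ units. Put $\Gamma=\mathrm{PSL}_2(\mathcal O)$ and $X=\Gamma\backslash\mathbb H^3$. For $P=z+rj$ let
$$E(P,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}r(\gamma P)^s,\qquad E_t=E(\cdot,1+it).$$
Let $\mathcal A=\sqrt{|d_K|}/w$ be the area of $\Gamma_\infty\backslash\mathbb C$.

**Previous results.** Equidistribution of $|E_t|^2$ on fixed sets is due to Koyama [Ko2] and Petridis–Sarnak [PS]. Kim–Lee [KL] extended it to all class numbers. The main theorem of Chatzakos, Frot and Raulf [CFR, Theorem 1.7] gives equidistribution in shrinking balls of radius $R\ge t^{-\delta}$ in three cases:

- Hecke–Maass cusp forms, for $\delta<2/5$, under the generalized Lindelöf hypothesis (GLH);
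- $E_t$, for $\delta<(1-2\theta)/(34+4\theta)$;
- $E_t$ with $K=\mathbb Q(i)$, for $\delta<(1-2\theta)/(27+2\theta)$.

Here $\theta\ge0$ is an exponent towards the Ramanujan conjecture. I know of no other proof of this theorem. We prove the following stronger form.

**Theorem.** Let $B$ be a ball of radius $R$, where $t^{-\delta}\le R\le1$, centred in a fixed compact subset of $\mathbb H^3$. Let $t\to\infty$.

**(a)** Assume GLH and $\delta<2/5$. If $u$ is an $L^2$-normalized Hecke–Maass cusp form with eigenvalue $1+t^2$, then
$$\frac1{\operatorname{vol}B}\int_B|u|^2\,dv=\frac1{\operatorname{vol}X}+o(1).$$

**(b)** Unconditionally, for every $K$ as above and $\delta<2/23$,
$$\frac1{\operatorname{vol}B}\int_B|E_t|^2\,dv=\frac{\mathcal A}{\operatorname{vol}X}\log(1+t^2)+O\Big(\frac{\log t}{\log\log t}\Big).$$

The Eisenstein series of [CFR] is $(w/2)E$, so (b) gives their constant $w\sqrt{|d_K|}/(4\operatorname{vol}X)$. For a fixed centre and small $R$, averages over balls in $\mathbb H^3$ and in $X$ agree. Since $2/23>1/27$, the Theorem contains all three cases above, even with $\theta=0$.

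**What is simpler.** For the Eisenstein series, [CFR] uses:

- Wu's uniform subconvexity theorem and bounds towards Ramanujan;
- the regularized Plancherel formula of Michel–Venkatesh;
- Watt's spectral large sieve and a second moment of central values;
- Heath-Brown's twelfth moment and a fourth moment of Dirichlet $L$-functions.

We use none of these. One Cauchy–Schwarz inequality treats both parts of the Theorem, both parts of the spectrum and all nine fields. The subconvexity bound for cusp forms, which is the real difficulty, is proved in §5 by a partition of unity and integration by parts.

**Proposition.** Let $\psi$ be an even Hecke–Maass cusp form with eigenvalue $1+\nu^2$, and put $V=1+|\nu|$. For $t\ge0$,
$$L(\tfrac12+it,\psi)\ll_\varepsilon(t+V)^{2/3+\varepsilon}V^{1/3}.\tag{1}$$

For fixed $\psi$, the Weyl exponent $2/3$ was recently obtained by Gao–Li–Qi [GLQ], using a Bessel delta method and Voronoi summation. Shrinking balls require an explicit dependence on $\psi$. That dependence and the short proof are what is new in (1).

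The spectral strategy is that of Luo–Sarnak [LS] and Young [Y]. In (a), as in [CFR], GLH enters through the triple product formula, and only the analytic step is shortened. The variance theorems of [CFR] and its results in other dimensions are not considered here.

## 2. Standard facts

Implied constants may depend on $K$, $\delta$, $\varepsilon$ and the compact set. The value of $\varepsilon$ may change between estimates. Put
$$\kappa=2\pi/\sqrt{|d_K|},\qquad e(z)=\exp(2i\kappa\operatorname{Im}z),\qquad \xi(s)=\kappa^{-s}\Gamma(s)\zeta_K(s).$$

**Spectral theory** [EGM, Chapters 6 and 8]. Call a function *even* if it is invariant under multiplication of $z$ by units. Every function whose spectral coefficients we estimate is even, so odd forms play no role.

Let $\psi$ range over an orthonormal basis of even Hecke–Maass cusp forms and over the series $E_\tau$, $\tau\in\mathbb R$. Write $1+\nu^2$ for its eigenvalue and $V=1+|\nu|$. With the constants, these give the spectral decomposition of the even part of $L^2(X)$. The Plancherel measure $d\psi$ of $\{V\le T\}$ is $O(T^3)$. The parameter $\nu$ is real, except possibly for finitely many forms with $i\nu\in(-1,1)$.

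The nonconstant part of the Fourier expansion of $\psi$ is
$$\rho_\psi\sum_{0\ne n\in\mathcal O}\lambda_\psi(n)\,rK_{i\nu}(2\kappa|n|r)\,e(nz),\tag{2}$$
and $L(s,\psi)=w^{-1}\sum_{n\ne0}\lambda_\psi(n)|n|^{-2s}$. For Eisenstein series,
$$\rho_{E_\tau}=2/\xi(1+i\tau),\qquad L(s,E_\tau)=\zeta_K(s+\tfrac{i\tau}2)\,\zeta_K(s-\tfrac{i\tau}2).$$
The constant term of $E(P,s)$ is $r^s+\varphi(s)r^{2-s}$, where $\varphi(s)=\xi(2-s)/\xi(s)$.

**Bounds at the edge of the critical strip.** For cusp forms, the bounds of Iwaniec and Hoffstein–Lockhart [HL] hold over $K$ (see [Ko1, Theorem 2.1], [HR], [Mo]):
$$\sum_{0<|n|\le N}|\lambda_\psi(n)|^2\ll(VN)^\varepsilon N^2,\qquad L(1,\operatorname{Ad}\psi)\gg V^{-\varepsilon},\qquad \rho_\psi\ll\frac{V^\varepsilon}{|\Gamma(1+i\nu)|}.\tag{3}$$
We also use the convexity bound $L(\frac12+it,\psi)\ll(|t|+V)^{1+\varepsilon}$.

**The zeta function.** Since $\zeta_K(s)=\zeta(s)L(s,\chi_{d_K})$, the classical estimates of [T, Chapter V], and their analogues for a fixed character, give for large $|t|$
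$$\zeta_K(\tfrac12+it)\ll|t|^{1/3+\varepsilon},\qquad \frac1{\zeta_K(1+it)}\ll|t|^\varepsilon,\qquad \frac{\zeta_K'}{\zeta_K}(1+it)\ll\frac{\log|t|}{\log\log|t|}.\tag{4}$$
Hence (1), and the bound for $\rho_\psi$ in (3), also hold for $\psi=E_\tau$.

**A gamma factor.** By Stirling's formula, for $t\ge1$,
$$H(t,\nu):=\frac{\prod_\pm\big|\Gamma(\frac{1\pm i\nu}2)\Gamma(\frac{1\pm i\nu}2+it)\big|}{|\Gamma(1+it)|^2\,|\Gamma(1+i\nu)|}\ll t^{-1}V^{-1/2}e^{-\frac\pi2\max(0,|\nu|-2t)}.\tag{5}$$

## 3. From spectral coefficients to balls

Fix a small $\varepsilon>0$ and put $\eta=Rt^{-\varepsilon}$. Choose smooth functions $0\le\chi^-\le1_B\le\chi^+\le1$ on $\mathbb H^3$, supported in the concentric ball of radius $2R$, with
$$\nabla^\ell\chi^\pm\ll_\ell\eta^{-\ell},\qquad \int\chi^\pm\,dv=(1+O(t^{-\varepsilon}))\operatorname{vol}B.$$
By positivity it suffices to prove the Theorem with $\chi=\chi^\pm$ in place of $1_B$.

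**Lemma.** Let $F$ be an even continuous function on $X$ that is $O_F(\log r)$ in the cusp, and let $m(F)$ be its mean. Suppose that $|\langle F,\psi\rangle|\le AV^\beta$ for all $\psi$, where $-\frac12\le\beta\le1$. Then
$$\frac1{\operatorname{vol}B}\int_{\mathbb H^3}(F-m(F))\,\chi\,dv\ll AR^{-\beta-3}t^{3\varepsilon}.$$

*Proof.* Let $\chi_\Gamma=\sum_{\gamma\in\Gamma}\chi\circ\gamma$. The summands overlap boundedly, so $\|(1-\eta^2\Delta)^2\chi_\Gamma\|_2\ll R^{3/2}$. By Parseval, the integral equals $\int\langle F,\psi\rangle\langle\psi,\chi_\Gamma\rangle\,d\psi$. By Cauchy–Schwarz its modulus is at most
$$A\Big(\int\frac{V^{2\beta}\,d\psi}{(1+\eta^2(1+\nu^2))^4}\Big)^{1/2}\|(1-\eta^2\Delta)^2\chi_\Gamma\|_2\ll A\eta^{-\beta-3/2}R^{3/2}.$$
Divide by $\operatorname{vol}B\asymp R^3$. ∎

**Proof of (a).** Ichino's formula for cuspidal $\psi$, and the Rankin–Selberg formula for $\psi=E_\tau$, give
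$$|\langle|u|^2,\psi\rangle|^2\ll H(t,\nu)^2\,\frac{|L(\frac12,\psi)\,L(\frac12,\operatorname{Ad}u\times\psi)|}{L(1,\operatorname{Ad}u)^2\,L_\psi}.$$
Here $L_\psi$ is $L(1,\operatorname{Ad}\psi)$ or $|\zeta_K(1+i\tau)|^2$ respectively; see [I], [Ma] and [LMR, §2]. By GLH and (3)–(5),
$$\langle|u|^2,\psi\rangle\ll t^{-1+\varepsilon}V^{-1/2+\varepsilon}.$$
Apply the Lemma to $F=|u|^2$, whose mean is $1/\operatorname{vol}X$. The error is $t^{-1+O(\varepsilon)}R^{-5/2}$, which tends to zero for $\delta<2/5$ and small $\varepsilon$. ∎

## 4. Proof of (b), given the Proposition

Following Zagier [Z], we subtract the growing part of $|E_t|^2$. Let $G$ be the coefficient of $(s-2)^0$ in the Laurent expansion of $E(\cdot,s)$ at $s=2$. Put
$$F=|E_t|^2-2G-2\operatorname{Re}\big(\varphi(1-it)E(\cdot,2+2it)\big).\tag{6}$$
The terms of size $r^2$ cancel, so $F=O_t(\log r)$ in the cusp.

**The mean.** Let $X_y$ be $X$ truncated at height $y$. Green's formula and the Maass–Selberg relation give
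$$\int_{X_y}E(\cdot,s)\,dv=\mathcal A\Big(\frac{y^{s-2}}{s-2}-\varphi(s)\frac{y^{-s}}s\Big),$$
$$\int_{X_y}|E_t|^2\,dv=\mathcal A\Big(2\log y-\frac{\varphi'}{\varphi}(1+it)+2\operatorname{Re}\frac{\varphi(1-it)y^{2it}}{2it}\Big)+o(1)\qquad(y\to\infty).$$
The first formula also gives $\int_{X_y}G\,dv=\mathcal A\log y+o(1)$. Subtracting, and using Stirling's formula and (4), we get
$$\int_XF\,dv=2\mathcal A\operatorname{Re}\frac{\xi'}{\xi}(1+it)=\mathcal A\log(1+t^2)+O\Big(\frac{\log t}{\log\log t}\Big).\tag{7}$$

**The coefficients.** Let $S_\psi(r)$ be the average over $z\in\mathbb C/\mathcal O$ of the product of the nonconstant parts of $\psi$ and $\overline{E_t}$. The Mellin transform of a product of two $K$-Bessel functions, together with the Hecke relations, gives the usual Rankin–Selberg identity
$$I_\psi(s):=\int_0^\infty S_\psi(r)r^{s-3}dr=\frac{w\rho_\psi\overline{\rho_{E_t}}}{8\kappa^s}\cdot\frac{\prod_{\pm,\pm}\Gamma(\frac{s\pm i\nu\pm it}2)\prod_\pm L(\frac{s\pm it}2,\psi)}{\Gamma(s)\zeta_K(s)}\tag{8}$$
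for $\operatorname{Re}s>2$. The right side continues $I_\psi$ meromorphically.

A cusp form $\psi$ is orthogonal to the terms subtracted in (6). Unfolding $E(\cdot,s)$ against $\psi\overline{E_t}$ therefore gives
$$\int_XF\psi\,dv=\mathcal A\,I_\psi(1+it).\tag{9}$$

For the continuous spectrum, note that the constant Fourier term of $F$ is $S_{E_t}(r)+b(r)$, where $b$ is a linear combination of $1$, $\log r$ and $r^{\pm2it}$. For $\operatorname{Re}s>2$ and large $y$, unfolding gives
$$\frac1{\mathcal A}\int_XF\cdot\big(E(\cdot,s)-r^s1_{r>y}\big)\,dv=I_{E_t}(s)-\int_y^\infty S_{E_t}(r)r^{s-3}dr+\int_0^yb(r)r^{s-3}dr.$$
Continue both sides to $s=1+i\tau$. The last term is elementary and becomes $O_{t,\tau}(y^{-1}\log y)$, while $S_{E_t}$ decays exponentially. Letting $y\to\infty$ gives
$$\int_XFE_\tau\,dv=\mathcal A\,I_{E_t}(1+i\tau).\tag{10}$$

By (8), (3) and (4), formulas (9) and (10) yield the same bound:
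$$\langle F,\psi\rangle\ll(tV)^\varepsilon H(t,\nu)\,\big|L(\tfrac12,\psi)L(\tfrac12+it,\psi)\big|.\tag{11}$$
Apply (1) to both $L$-values and use (5). This gives $\langle F,\psi\rangle\ll t^{-1/3+\varepsilon}V^{5/6+\varepsilon}$. The error in the Lemma is then $t^{-1/3+O(\varepsilon)}R^{-23/6}$, which tends to zero for $\delta<2/23$ and small $\varepsilon$.

**The subtracted terms.** In view of (7), it remains to show that these terms contribute $O(\operatorname{vol}B)$ when integrated against $\chi$. This is clear for $G$, which does not depend on $t$. For the other term, write
$$w\zeta_K(s)E(P,s)=\sum_{0\ne x\in\mathcal O^2}q_P(x)^{-s},\qquad q_P(c,d)=\frac{|cz+d|^2+|c|^2r^2}r.$$
The corresponding integral over $\{q_P\ge1\}$ is a constant times $(s-2)^{-1}$. By the mean value theorem, the difference between the sum and the integral continues to $\operatorname{Re}s>3/2$ and is $O(|s|)$ on $\operatorname{Re}s=2$. Thus $E(P,2+2it)\ll t$ on compact sets.

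Since $\Delta E(\cdot,s)=s(s-2)E(\cdot,s)$, moving $\Delta$ onto $\chi$ gives
$$\int\chi\,E(\cdot,2+2it)\,dv\ll t^{-1}\eta^{-2}\operatorname{vol}B\ll\operatorname{vol}B.\qquad∎$$

*Remark.* The bound of Wu quoted in [CFR] gives $L(\frac12+it,\psi)\ll(t+V)^{1-(1-2\theta)/8+\varepsilon}$. Inserting it in (11) gives $\delta<(1-2\theta)/(27+2\theta)$ for all nine fields. So with that citation, §§3–4 alone prove [CFR, Theorem 1.7]. The next section removes the citation.

## 5. Proof of the Proposition

We express the $L$-value through a $\Gamma$-invariant distribution, applied to an oscillating function. We cut that function into pieces and move the pieces by elements of $\Gamma$ into one bounded set, where they are almost orthogonal.

Automorphic distributions are used here as in Bernstein–Reznikov [BR] and Miller–Schmid [MS]. Dissection at rational points followed by Cauchy–Schwarz goes back to Bombieri–Iwaniec and Jutila [J]. The average over prime moduli parallels Aggarwal's argument over $\mathbb Q$ [A].

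By convexity we may assume $t\ge2V$. Put
$$Y=(t/V)^{1/3}.$$
We must show that $L(\frac12+it,\psi)\ll t^{1+\varepsilon}/Y$. Below, $dz$ is Lebesgue measure on $\mathbb C$.

### The invariant distribution

Choose $\mu=\pm i\nu$ with $-1<\operatorname{Re}\mu\le0$. For $f\in C_c^\infty(\mathbb C)$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathcal O)$, put
$$\hat f(n)=\int f(z)e(nz)\,dz,\qquad T(f)=\sum_{n\ne0}\lambda_\psi(n)|n|^{-\mu}\hat f(n),\qquad (f|\gamma)(x)=|cx+d|^{-2-2\mu}f(\gamma x).$$
The automorphy of $\psi$ says that
$$T(f|\gamma)=T(f)\qquad\text{whenever }f,\ f|\gamma\in C_c^\infty(\mathbb C).\tag{12}$$

We recall why. The form $\psi$ generates the spherical principal series with parameter $\mu$, and the action in its line model is $f\mapsto f|\gamma$. Evaluating automorphic forms at the identity gives a $\Gamma$-invariant functional on this model. Its Fourier expansion has no constant term, by cuspidality. Its $n$th term is a multiple of $\hat f(n)$, by uniqueness of Whittaker functionals.

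To find the multiples, take the spherical vector $(r/(r^2+|z|^2))^{1+\mu}$ attached to the point $rj$. Its Fourier transform is $2\pi(\kappa|n|)^\mu rK_\mu(2\kappa|n|r)/\Gamma(1+\mu)$. Comparison with (2) shows that the functional is a nonzero multiple of $T$.

### Step 1. The $L$-value

Fix $W\in C_c^\infty(0,\infty)$ with $W(1/x)=W(x)$ and $\widetilde W(0)=1$, where $\widetilde W(v)=\int W(x)x^{-v}\,dx/x$. For $Z>0$ put
$$f_Z(z)=W(|z|/Z)\,|z|^{-1-\mu+2it},\qquad M(Z)=t^\mu T(f_Z).$$
For $0<\operatorname{Re}s<1$, the Fourier transform of $|z|^{2s-2}$ is $\pi(\kappa|n|)^{-2s}\Gamma(s)/\Gamma(1-s)$. Apply Mellin inversion to $W$ on $\operatorname{Re}v=0$, take Fourier transforms, move the contour to the right, and sum over $n$. With $s=\frac{1-\mu+v}2+it$, this gives
$$M(Z)=\frac w{2i}\int_{(1+\varepsilon)}\widetilde W(v)Z^{-v}\,\frac{t^\mu\,\Gamma(s)}{\kappa^{2s}\,\Gamma(1-s)}\,L\big(\tfrac{1+v}2+it,\psi\big)\,dv.$$

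At $v=0$ the fraction has modulus $\asymp1$, by Stirling's formula. Moving the contour back and inverting the Mellin transform therefore gives
$$L(\tfrac12+it,\psi)\ll\int_0^\infty|M(Z)|\,\frac{dZ}Z.$$
The action of $z\mapsto-1/z$ takes $f_Z$ to $f_{1/Z}$ with $t$ replaced by $-t$. The sign of $t$ in the phase plays no role below, so by (12) it suffices to treat $Z\ge1$.

Estimating the contour integral trivially, using (3), gives $M(Z)\ll t^\varepsilon(t/Z)^{1+\varepsilon}$. Hence the range $Z\ge Y$ contributes $O(t^{1+\varepsilon}/Y)$. It remains to prove
$$M(Z)\ll t^{1+\varepsilon}/Y\qquad(1\le Z\le Y).\tag{13}$$

### Step 2. Cutting and moving

Put
$$Q=Y/Z,\qquad N=t/Z,\qquad f=Z^\mu f_Z.$$
Then $M(Z)=N^\mu T(f)$, $f\ll1/Z$ and $QV\le N$. By Chebyshev's bound there is a set $\mathcal Q$ of pairwise non-associate primes $q\in\mathcal O$ with $|q|\asymp Q$ and $\#\mathcal Q\gg Q^2/\log t$.

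Fix $\omega\in C_c^\infty(\mathbb C)$ with $\sum_{m\in\mathcal O}\omega(x-m)=1$. After a translation, we may assume that $\omega$ is supported in $|x|>2$. For $j=(q,m)\in\mathcal Q\times\mathcal O$ let
$$f_j(z)=f(z)\,\omega(qz-m).$$
Keep only the nonzero pieces. They have $|m|\ll Y$, so there are $O(Y^2)$ of them for each $q$.

For each $j$, choose $p\in\{m,m+1\}$ prime to $q$, and then
$$\gamma_j=\begin{pmatrix}p&*\\q&d\end{pmatrix}\in\mathrm{SL}_2(\mathcal O)\quad\text{with }|d|\ll Q.$$
A given matrix arises from at most two indices. Set
$$g_j=f_j|\gamma_j,\qquad g=\frac1{\#\mathcal Q}\sum_jg_j.$$
If $z=\gamma_jx$, then $qz-p=-1/(qx+d)$. On the support of $f_j$ we have $|qz-p|\asymp1$. So on the support of $g_j$,
$$|qx+d|\asymp1,\qquad|x|\ll1.\tag{14}$$
Thus $g$ is supported in a fixed disc, and $T(f)=T(g)$ by (12).

Write $f_j(z)=a_j(z)|z|^{2it}$. Then $\nabla^\ell a_j\ll_\ell Z^{-1}(QV)^\ell$. By (14) and the chain rule,
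$$\nabla^\ell g_j\ll_\ell N^\ell.\tag{15}$$

### Step 3. Almost orthogonality

We claim that, for each $j$,
$$\sum_{j'}|\langle g_j,g_{j'}\rangle|\ll Y^{-2}\log t,\tag{16}$$
where the inner product is that of $L^2(\mathbb C)$. Consider only those $j'$ for which the supports meet, and write
$$\sigma=\gamma_{j'}\gamma_j^{-1}=\begin{pmatrix}\alpha&\beta\\k&l\end{pmatrix},\qquad k=q'd-qd'.$$
Since $k=q'(qx+d)-q(q'x+d')$, (14) gives $|k|\ll Q$.

Each value of $k$ arises from $O(Z^2)$ indices $j'$. Indeed, the congruence $q'd\equiv k\pmod q$ leaves $O(1)$ choices of $q'$. Each choice determines $d'$, and hence $p'$ modulo $q'$. Finally $|p'|\ll QZ$.

The substitution $z=\gamma_jx$ gives
$$\langle g_j,g_{j'}\rangle=\int a(z)e^{i\Phi(z)}\,dz,\qquad\Phi(z)=2t\log|z/\sigma z|.$$
By (14), the amplitude $a$ is supported in a disc of radius $O(1/Q)$ and satisfies
$$a\ll Z^{-2},\qquad\nabla a\ll QVZ^{-2}.$$
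On its support, $|kz+l|=|q'x+d'|/|qx+d|\asymp1$ and $|z|\asymp|\alpha z+\beta|\asymp Z$. The Wirtinger derivative of the phase is
$$h(z):=\partial_z\Phi=\frac{t\,D(z)}{z(\alpha z+\beta)(kz+l)},\qquad D(z)=(\alpha z+\beta)(kz+l)-z.$$
For an amplitude supported away from the zeros of $h$, integration by parts gives
$$\Big|\int ae^{i\Phi}\,dz\Big|\le\int|\partial_z(a/h)|\,dz.\tag{17}$$

*Terms with $k=0$.* Here $q'=q$ and $d'=d$, so $\sigma z=z+\beta$ with $|\beta|\ll Z$. The terms with $\beta=0$ are trivially $O(Q^{-2}Z^{-2})=O(Y^{-2})$. For $\beta\ne0$ we have $h=t\beta/(z(z+\beta))$, and (17) gives $O(V/(t|\beta|))$. These terms sum to $O(VZ/t)=O(Y^{-2})$.

*Terms with $k\ne0$.* Since $\det\sigma=1$, we have $\alpha(kz+l)=1+k(\alpha z+\beta)$. This gives $|\alpha|\ll QZ$ and the key identity
$$D'(z)=2k(\alpha z+\beta).$$
Hence $|D'|\asymp|k|Z$ on the support of $a$. Let $\varrho(z)$ be the distance from $z$ to the nearest zero of $D$. As $D$ has degree one or two, $|D'/D|\le2/\varrho$. Therefore
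$$|h|\gg t|k|\varrho/Z,\qquad|h'/h|\ll Q+1/\varrho.$$
Smoothly cut out discs of radius $\asymp1/t$ around the zeros and bound their contribution trivially. Applying (17) to the rest gives
$$\langle g_j,g_{j'}\rangle\ll\frac1{t^2Z^2}+\frac1{t|k|Z}\int_{\operatorname{supp}a\,\cap\,\{\varrho\ge1/t\}}\Big(\frac{QV}\varrho+\frac1{\varrho^2}\Big)dz\ll\frac{V\log t}{t|k|Z}.$$
Since $\sum_{0<|k|\ll Q}|k|^{-1}\ll Q$, these terms sum to
$$\ll Z^2Q\cdot\frac{V\log t}{tZ}=\frac{VY\log t}t=Y^{-2}\log t.$$
This proves (16).

### Step 4. Conclusion

Summing (16) over the $O(Y^2\,\#\mathcal Q)$ indices $j$ gives $\|g\|_2\ll Q^{-1}\log t$. Now
$$M(Z)=\sum_{n\ne0}\lambda_\psi(n)\,(N/|n|)^\mu\,\hat g(n).$$
By (15), $\hat g(n)\ll_\ell Y^2(N/|n|)^\ell$ for every $\ell$, so the terms with $|n|>Nt^\varepsilon$ contribute $O(1)$. For the remaining terms, $|(N/|n|)^\mu|\le t^\varepsilon$.

Since $g$ is supported in a fixed disc, Parseval's identity on $\mathbb C/\mathcal O$ gives $\sum|\hat g(n)|^2\ll\|g\|_2^2$. Cauchy–Schwarz and (3) now give
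$$M(Z)\ll1+t^\varepsilon N\|g\|_2\ll t^\varepsilon N/Q=t^{1+\varepsilon}/Y.$$
This is (13). The Proposition and the Theorem follow. ∎

## 6. A complement: failure at smaller scales

The companion result [CFR, Theorem 1.6] shows that equidistribution fails at certain arithmetic points when $\delta>3/4$. The following explicit form of Sogge's localized sup-norm estimate [S] gives more.

Let $-\Delta u=(1+t^2)u$ on $\mathbb H^3$, with $t>0$. The mean of $u$ on the sphere of radius $x$ about $P$ is $u(P)\sin(tx)/(t\sinh x)$. Cauchy–Schwarz on each sphere gives, for $B=B(P,R)$ with $R\le1$,
$$\frac1{\operatorname{vol}B}\int_B|u|^2\,dv\ge\frac{4\pi|u(P)|^2}{t^2\operatorname{vol}B}\int_0^R\sin^2(tx)\,dx\gg\frac{|u(P)|^2}{(1+tR)^2}.$$
At the points in question, Rudnick–Sarnak [RS] and Milićević [Mi] provide sequences of $L^2$-normalized eigenfunctions with $|u(P)|\ge t^{1/2-o(1)}$. The averages are therefore unbounded whenever $R\ll t^{-\delta}$ with $\delta>1/2$. In particular, the threshold $3/4$ expected in [CFR] is not optimal.

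## References

[A] K. Aggarwal, *Weyl bound for GL(2) in t-aspect via a simple delta method*, J. Number Theory 208 (2020).

[BR] J. Bernstein, A. Reznikov, *Sobolev norms of automorphic functionals*, IMRN (2002).

[CFR] D. Chatzakos, R. Frot, N. Raulf, *Quantum ergodicity for shrinking balls in arithmetic hyperbolic manifolds*, arXiv:2007.11473.

[EGM] J. Elstrodt, F. Grunewald, J. Mennicke, *Groups Acting on Hyperbolic Space*, Springer, 1998.

[GLQ] Z. Gao, C. Li, Z. Qi, *Hybrid Weyl subconvexity over imaginary quadratic fields*, arXiv:2608.05934.

[HL] J. Hoffstein, P. Lockhart, *Coefficients of Maass forms and the Siegel zero*, Ann. of Math. 140 (1994).

[HR] J. Hoffstein, D. Ramakrishnan, *Siegel zeros and cusp forms*, IMRN (1995).

[I] A. Ichino, *Trilinear forms and the central values of triple product L-functions*, Duke Math. J. 145 (2008).

[J] M. Jutila, *Lectures on a Method in the Theory of Exponential Sums*, Tata Institute, 1987.

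[KL] D. Kim, Y. Lee, *Quantum ergodicity of Eisenstein series for Bianchi groups*, arXiv:2603.16518.

[Ko1] S. Koyama, *$L^\infty$-norms of eigenfunctions for arithmetic hyperbolic 3-manifolds*, Duke Math. J. 77 (1995).

[Ko2] S. Koyama, *Quantum ergodicity of Eisenstein series for arithmetic 3-manifolds*, Comm. Math. Phys. 215 (2000).

[LMR] D. Lesesvre, L. Marchesini, N. Raulf, *Joint distribution of Hecke eigenforms on $\mathbb H^3$*, arXiv:2508.06331.

[LS] W. Luo, P. Sarnak, *Quantum ergodicity of eigenfunctions on $\mathrm{PSL}_2(\mathbb Z)\backslash\mathbb H^2$*, Publ. Math. IHÉS 81 (1995).

[Ma] S. Marshall, *Triple product L-functions and quantum chaos on $\mathrm{SL}(2,\mathbb C)$*, Israel J. Math. 200 (2014).

[Mi] D. Milićević, *Large values of eigenfunctions on arithmetic hyperbolic 3-manifolds*, GAFA 21 (2011).

[Mo] G. Molteni, *Upper and lower bounds at $s=1$ for certain Dirichlet series with Euler product*, Duke Math. J. 111 (2002).

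[MS] S. D. Miller, W. Schmid, *Automorphic distributions, L-functions, and Voronoi summation for GL(3)*, Ann. of Math. 164 (2006).

[PS] Y. Petridis, P. Sarnak, *Quantum unique ergodicity for $\mathrm{SL}_2(\mathcal O)\backslash\mathbb H^3$ and estimates for L-functions*, J. Evol. Equ. 1 (2001).

[RS] Z. Rudnick, P. Sarnak, *The behaviour of eigenstates of arithmetic hyperbolic manifolds*, Comm. Math. Phys. 161 (1994).

[S] C. D. Sogge, *Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari and Rivière*, arXiv:1503.07238.

[T] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.

[Y] M. P. Young, *The quantum unique ergodicity conjecture for thin sets*, Adv. Math. 286 (2016).

[Z] D. Zagier, *The Rankin–Selberg method for automorphic functions which are not of rapid decay*, J. Fac. Sci. Univ. Tokyo 28 (1981).
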